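\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newenvironment{stmt}[1]
 {\par\medskip\noindent\textbf{#1.}\itshape\ }{\par\medskip}
\newcommand{\step}[1]{\textbf{Step #1.}}

\title{Detecting linear dependence by characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local to global principle of Banaszak, Gajda
and Kraso\'n for groups of Mordell--Weil type. We show that if the attached
$l$-adic representation is irreducible, then every character of $l$-power
order of such a group factors through infinitely many reduction maps. The
principle follows for arbitrary subgroups. We apply it to odd $K$-groups of
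number fields and to abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

The rational points of an elliptic curve $E$ over a number field $F$ come
with reduction maps $r_v\colon E(F)\to E_v(\kappa_v)$. One suitable prime
$v$ suffices to tell the torsion points apart. If $E(F)$ is infinite, no
$r_v$ is injective, but one may hope that these maps together recognize
every subgroup $\Lambda$: \emph{if $r_v(P)\in r_v(\Lambda)$ for almost all
$v$, does $P$ belong to $\Lambda$?} Schinzel [Sch, Theorem 2] proved the
analogue for finitely generated subgroups of $F^\times$. The question also
makes sense for abelian varieties and for the groups $K_{2n+1}(F)$.

Banaszak, Gajda and Kraso\'n [BGK2] treated these cases together, by means
of axioms on a finitely generated module $B$ over a ring $\cO$ and on a
family of $l$-adic representations $V_l$. Their main theorem
[BGK2, Theorem 3.12] gives a positive answer when $\cO=\Z$, the point $P$ is
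nontorsion and $\Lambda$ is free. We prove it in the following stronger
form. The conditions (C1)--(C3), stated in Section 2, follow from their
axioms, and so does the irreducibility of $V_l$ when $\cO=\Z$.

\begin{stmt}{Theorem A [Theorem 3.4]}
Assume that, for every $l$, conditions \textup{(C1)--(C3)} hold and $V_l$ is
irreducible. Let $\Lambda$ be any subgroup of $B$ and let $P\in B$. Then
$P\in\Lambda$ if and only if $r_v(P)\in r_v(\Lambda)$ for almost all $v$.
\end{stmt}

The proof in [BGK2] has four stages. It shows that $aP\in\Lambda$ for some
$a\geq1$, proves that the Kummer map of independent points has open image,
constructs primes at which the orders of these points are controlled, and
removes the prime factors of $a$ one at a time. The third stage uses towers
of division fields and homotheties in the image of Galois. The short
arguments of Banaszak [Ban] and Perucca [Pe], which cover more abelian
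varieties, start by quoting results of the first and third kinds, such as
[Bar, Theorem 5.1]. The compact treatment of the second and third stages in
[BK, Section 3] still uses the towers and the homotheties. Jossen [Jo]
allows arbitrary subgroups of geometrically simple abelian varieties. He
works with $1$-motives and their $l$-adic Lie algebras, and also uses the
Kummer image and homotheties.

We go through none of the four stages. If $P\notin\Lambda$, some character
$\chi\colon B\to\Q_l/\Z_l$ kills $\Lambda$ but not $P$, and it suffices to
make $\chi$ factor through $r_v$. On cocycles, reduction is given by
$c\mapsto(g-1)^{-1}c(g)$, where $g$ is a Frobenius element. This expression
does not change when $g$ is replaced by a power. Consequently one can add to
it any $\Q_l$-multiple of a Kummer map, however large the denominator
(Proposition 2.4). What remains is linear algebra over $\Q_l$. The only
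arithmetic theorem used in the proof of Theorem A is that of Chebotarev.

Several ingredients are borrowed. Separating $P$ from $\Lambda$ by a
functional, which is then lifted through a fixed linear form, is an idea of
Weston [We, Section 2], used also in [BK]. The passage between Frobenius
elements and arbitrary Galois elements goes back to Serre and Tate, and is
applied to this problem in [Jo]. Lemma 2.3 is standard
(cf.\ [BGK1, Lemma 2.13] and [Ri]). Adjusting the value of a cocycle by an
element that acts trivially on the representation is familiar from the
theory of Euler systems (cf.\ [MR]). For the multiplicative group,
Theorem 3.1 is a relative of the results of Mills [Mi] on characters with
preassigned values.

The next two statements contain Theorems B and C of [BGK2].

\begin{stmt}{Theorem B [Theorem 4.2]}
The conclusion of Theorem A holds for $B=A(F)$, where $A$ is an abelian
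variety of any dimension with $\End_F(A)=\Z$.
\end{stmt}

\begin{stmt}{Theorem C [Theorem 4.1]}
The conclusion of Theorem A holds for all finitely generated subgroups
$\Lambda$ of $K_{2n+1}(F)/C_F$, where $n\geq0$ and $C_F$ is the finite group
generated by the $l$-parts of the kernels of the Dwyer--Friedlander maps.
\end{stmt}

Theorem A of [BGK2], which gives $aP\in\Lambda$ for a general ring $\cO$, is
recovered in Theorem 2.5. Finally, one more paragraph extends Theorem B to
the abelian varieties considered in [Jo], [We] and [BK] (Theorem 4.3). The
last two papers obtain $P\in\Lambda+A(F)_\tor$, whereas we obtain
$P\in\Lambda$. The removal of the torsion from Weston's theorem is listed as
open in [Pe], and we have not found it elsewhere.

\section{Kummer maps and reduction maps}

\subsection*{Notation}
\begin{itemize}
\item[$F$] is a number field, and $\kappa_v$ is its residue field at a
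 finite prime $v$.
\item[$B$] is a finitely generated abelian group, with homomorphisms
 $r_v\colon B\to B_v$ to abelian groups, given for almost all $v$.
\item[$l$] is a prime number, and $S_l$ is a finite set of primes of $F$
 containing those above $l$.
\item[$G$] is the Galois group of the maximal extension of $F$ unramified at
 the finite primes outside $S_l$.
\item[$T$] $=T_l$ is a free $\Z_l$-module of finite rank with a continuous
 linear action of $G$.
\item[$V$] $=V_l=T\otimes_{\Z_l}\Q_l$.
\item[$H$] is the kernel of the action of $G$ on $T$.
\item[$M$] $=B\otimes\Z_l$. For $Q\in B$ we put $\hat Q=Q\otimes1$.
\end{itemize}
Cohomology is continuous, and $\Hom$ between $\Z_l$-modules refers to
$\Z_l$-linear maps. In Sections 2 and 3 we assume the following.
\begin{itemize}
\item[(C1)] There is a $\Z_l$-linear embedding $M\subset H^1(G,T)$ such
 that, for almost all $v$ and all $Q\in\ker r_v$, the class $\hat Q$
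 restricts to zero on the decomposition groups at $v$.
\item[(C2)] Some $g\in G$ has no root of unity among its eigenvalues on $V$.
\item[(C3)] $H^1(G/H,T)$ is a torsion group.
\end{itemize}
We fix $g$ as in (C2).

These conditions hold for the group $B=B(F)$ of [BGK2, Section 2]. Axiom
$(A_2)$ there embeds $M$ in $H^1_{f,S_l}(G_F,T)$, compatibly with reduction.
A class in the latter group vanishes in $H^1(I,V)$ for every inertia group
$I$ outside $S_l$. As $I$ acts trivially, its cocycles vanish on every such
$I$ and factor through $G$. This gives (C1). Axiom $(A_1)$ says that
Frobenius elements outside $S_l$, over any finite extension of $F$, fix no
nonzero vector. It therefore applies to all positive powers of one Frobenius
element, which gives (C2). Condition (C3) is contained in $(B_3)$. Moreover,
by $(B_1)$ and $(B_2)$ the representation $V$ is semisimple with
$\End_G(V)=\cO\otimes\Q_l$. In particular it is irreducible if $\cO=\Z$.

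\medskip
Let $x\in M$ be represented by a cocycle $c\colon G\to T$. For $\sigma\in G$
such that $\sigma-1$ is invertible on $V$, and for $h\in H$, put
\begin{align}
e_\sigma(x)&=(\sigma-1)^{-1}c(\sigma)\bmod T, \tag{2.1}\\
\phi_h(x)&=c(h). \tag{2.2}
\end{align}
Both expressions vanish on coboundaries, so they define
$e_\sigma\in\Hom(M,V/T)$ and $\phi_h\in\Hom(M,T)$. By the cocycle relation,
$h\mapsto\phi_h$ is a continuous homomorphism and
$\phi_{\tau h\tau^{-1}}=\tau\circ\phi_h$ for $\tau\in G$. Its image
$L\subset\Hom(M,T)$ is thus a compact $G$-stable subgroup, and hence a
$\Z_l$-submodule. Let
\[
W=\Q_lL\subset\Hom(M,V).
\]
Then $W$ is a $G$-stable vector space in which $L$ is open.

\begin{stmt}{Lemma 2.3}
\textup{(a)} The map $e_g$ is injective on $M_\tor$.

\textup{(b)} If $x\in M$ and $w(x)=0$ for all $w\in W$, then $x\in M_\tor$.
\end{stmt}

\begin{proof}
(a) If $x$ is torsion, a nonzero multiple of $c$ is a coboundary. So there
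is $u\in V$ with $c(\sigma)=(\sigma-1)u$ for all $\sigma$, and
$e_g(x)=u\bmod T$. If this is zero, then $u\in T$ and $c$ is a coboundary.

(b) The cocycle $c$ vanishes on $H$, so $x$ is inflated from $H^1(G/H,T)$.
Now use (C3).
\end{proof}

For $w\in W$ we write $e_g+w$ for the map $M\to V/T$ that sends $x$ to
$e_g(x)+(w(x)\bmod T)$.

\begin{stmt}{Proposition 2.4}
For each $w\in W$ there is a set of primes $v$ of positive density such that
$(e_g+w)(\hat Q)=0$ for all $Q\in\ker r_v$.
\end{stmt}

\begin{proof}
\step1 In the profinite group $G$ we have $g^{n!}\to1$. Since $L$ is open in
$W$, there are $N\geq1$ and $h\in H$ with $(g^N-1)\circ w=\phi_h$. Put
$\gamma=hg^N$. On $V$ we have $\gamma-1=g^N-1$, which is invertible by (C2).
If $c$ represents $x\in M$, then
\begin{align*}
c(\gamma)=c(h)+c(g^N)&=(g^N-1)w(x)+(1+g+\dots+g^{N-1})c(g)\\
&=(g^N-1)\bigl(w(x)+(g-1)^{-1}c(g)\bigr).
\end{align*}
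Hence $e_\gamma=e_g+w$.

\step2 For each cocycle $c$, the $V$-valued function
$\sigma\mapsto(\sigma-1)^{-1}c(\sigma)$ is defined and continuous near
$\gamma$. Since $T$ is open in $V$ and $M$ is finitely generated, there is
an open normal subgroup $U\subset G$ such that $e_\sigma$ is defined and
equal to $e_\gamma$ for all $\sigma\in\gamma U$. By Chebotarev's theorem for
$G/U$, the primes $v\notin S_l$ that have a Frobenius element
$\sigma\in\gamma U$ form a set of positive density. Discard the finitely
many exceptions in (C1). For the remaining $v$, if $r_v(Q)=0$ and $c$
represents $\hat Q$, then $c(\sigma)\in(\sigma-1)T$. Therefore
$e_\gamma(\hat Q)=e_\sigma(\hat Q)=0$.
\end{proof}

The following consequence contains [BGK2, Theorem 2.9]. It is not used in
the rest of the paper. The second half of its proof is the usual
semisimplicity argument of Bashmakov and Ribet, cf.\ [Ri].

\begin{stmt}{Theorem 2.5}
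Let a ring $\cO$ act on $B$ and on the $\Z_l[G]$-module $T$, so that the
embedding in \textup{(C1)} is $\cO$-linear. Assume that $V$ is semisimple
and $\End_G(V)=\cO\otimes\Q_l$. Let $\Lambda\subset B$ be an
$\cO$-submodule and let $P\in B$. If $r_v(P)\in r_v(\Lambda)$ for almost all
$v$, then $aP\in\Lambda$ for some integer $a\geq1$.
\end{stmt}

\begin{proof}
Let $P_1,\dots,P_r$ generate $\Lambda$ as a group, and suppose that $w\in W$
kills all the $\hat P_i$. For each $n$, the hypothesis and Proposition 2.4,
applied to $l^{-n}w$, give $Q\in\Lambda$ with
$(e_g+l^{-n}w)(\hat P-\hat Q)=0$. So $l^{-n}w(\hat P)\bmod T$ lies in the
finite group $e_g(M)$ for all $n$, which forces $w(\hat P)=0$.

It follows that $(w(\hat P_1),\dots,w(\hat P_r))\mapsto w(\hat P)$, for
$w\in W$, is a well-defined $G$-linear map from a subrepresentation of $V^r$
to $V$. By semisimplicity it extends to $V^r$. Hence there are $k\geq0$ and
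$\alpha_i\in\cO\otimes\Z_l$ with $l^kw(\hat P)=\sum\alpha_iw(\hat P_i)$ for
all $w\in W$. Every $w\in W$ is $\cO$-linear by (2.2), so
$l^k\hat P-\sum\alpha_i\hat P_i$ is torsion by Lemma 2.3(b). Thus $P$ has
finite order in $(B/\Lambda)\otimes\Z_l$, and therefore in the finitely
generated group $B/\Lambda$.
\end{proof}

\section{Main results}

\begin{stmt}{Theorem 3.1}
Assume that $V$ is irreducible. Then every homomorphism
$\chi\colon B\to\Q_l/\Z_l$ vanishes on $\ker r_v$ for a set of primes $v$ of
positive density.
\end{stmt}

\begin{proof}
Extend $\chi$ to $M$ by $\Z_l$-linearity. A form $\lambda\in\Hom(T,\Z_l)$
induces maps $V\to\Q_l$ and $V/T\to\Q_l/\Z_l$, which we also call $\lambda$.
Every homomorphism $V/T\to\Q_l/\Z_l$ arises in this way. By Proposition 2.4
it is enough to find such a $\lambda$ and a $w\in W$ with
\[
\chi=\lambda\circ(e_g+w).
\]

\step1 We choose $\lambda$. As $e_g$ is injective on $M_\tor$ by
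Lemma 2.3(a), and $\Q_l/\Z_l$ is divisible, there is $\lambda$ with
\begin{equation}
\chi=\lambda\circ e_g\quad\text{on }M_\tor. \tag{3.2}
\end{equation}
Put $m=\#M_\tor$. Adding an element of $m\Hom(T,\Z_l)$ to $\lambda$
preserves (3.2), so we may take $\lambda\neq0$. Since $V$ is irreducible,
\begin{equation}
\ker(\lambda\colon V\to\Q_l)\text{ contains no nonzero subrepresentation
of }V. \tag{3.3}
\end{equation}

\step2 The $\Q_l$-linear map $W\to\Hom(M,\Q_l)$, $w\mapsto\lambda\circ w$,
is onto. Otherwise its image is a proper subspace of the dual of
$M\otimes_{\Z_l}\Q_l$, and some nontorsion $x\in M$ satisfies
$\lambda(w(x))=0$ for all $w\in W$. Then $\{w(x):w\in W\}$ is a
subrepresentation of $V$ inside $\ker\lambda$. It is zero by (3.3), which
contradicts Lemma 2.3(b).

\step3 We choose $w$. By (3.2), the map $\chi-\lambda\circ e_g$ factors
through the free $\Z_l$-module $M/M_\tor$. So it lifts to an element of
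$\Hom(M,\Q_l)$. By Step 2 this lift is $\lambda\circ w$ for some $w\in W$,
and then $\chi=\lambda\circ(e_g+w)$.
\end{proof}

\begin{stmt}{Theorem 3.4}
Assume that, for every $l$, conditions \textup{(C1)--(C3)} hold and $V_l$ is
irreducible. Let $\Lambda$ be any subgroup of $B$ and let $P\in B$. Then
$P\in\Lambda$ if and only if $r_v(P)\in r_v(\Lambda)$ for almost all $v$.
\end{stmt}

\begin{proof}
Necessity is clear. Suppose that $P\notin\Lambda$. Since $B/\Lambda$ is a
direct sum of cyclic groups, there are a prime $l$ and a homomorphism
$\chi\colon B\to\Q_l/\Z_l$ with $\chi(\Lambda)=0$ and $\chi(P)\neq0$. By
Theorem 3.1, $\chi$ vanishes on $\Lambda+\ker r_v$ for a set of primes $v$
of positive density. For these primes $r_v(P)\notin r_v(\Lambda)$.
\end{proof}

\section{Applications of Theorem 3.4}

We begin with the facts on which the definition of $C_F$ rests
(cf.\ [BGK1, Example 3.4]). Let $n\geq1$. The group
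$K_{2n+1}(F)=K_{2n+1}(\cO_F)$ is finitely generated [Q1], [So], and
$K_{2n+1}(\kappa_v)$ is finite of order prime to $v$ [Q2]. The
Dwyer--Friedlander maps [DF]
\[
K_{2n+1}(R)\otimes\Z_l\longrightarrow H^1_{\text{\'et}}(R,\Z_l(n+1))
\]
are natural in the $\Z[1/l]$-algebra $R$. They are bijective for finite
fields and have finite kernel for $R=\cO_F[1/l]$. (For $l=2$, finiteness
descends from $F(\sqrt{-1})$ by the transfer.) This kernel is thus an
$l$-subgroup of $K_{2n+1}(F)_\tor$, and $C_F$ is the sum of these subgroups
over all $l$. By naturality and the facts on finite fields, the maps
$r_v\colon K_{2n+1}(F)\to K_{2n+1}(\kappa_v)$ kill $C_F$.

For $n=0$ we have $K_1(F)=F^\times$, the maps above are the Kummer maps, and
$C_F$ is trivial. In this case $r_v$ is defined on the units at $v$.

\begin{stmt}{Theorem 4.1}
Let $n\geq0$, let $\Lambda$ be a finitely generated subgroup of
$K_{2n+1}(F)/C_F$, and let $P\in K_{2n+1}(F)/C_F$. Then $P\in\Lambda$ if and
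only if $r_v(P)\in r_v(\Lambda)$ for almost all $v$.
\end{stmt}

\begin{proof}
Take $T=\Z_l(n+1)$. For $n\geq1$, let $B=K_{2n+1}(F)/C_F$ and let $S_l$
consist of the primes above $l$. Then $M$ embeds in
$H^1_{\text{\'et}}(\cO_F[1/l],T)=H^1(G,T)$ by the definition of $C_F$, and
naturality for $\cO_F[1/l]\to\kappa_v$ gives the rest of (C1).

For $n=0$, let $B$ be a group of $S$-units containing $P$ and $\Lambda$,
with $S$ finite, and put $S_l=S\cup\{v\mid l\}$. The Kummer map is injective
on $M$ because $F^\times/B$ is torsion free. If $v\notin S_l$, an element of
$\ker r_v$ is an $l^k$-th power in $F_v$ for every $k$, by Hensel's lemma.
This gives (C1).

In both cases $V$ has dimension one, so it is irreducible. A Frobenius
element $g$ at $v\notin S_l$ acts as the integer $u=(\#\kappa_v)^{n+1}>1$,
which gives (C2). As $G/H$ is abelian, its cocycles satisfy
$(u-1)c(\sigma)=(\sigma-1)c(g)$. So $u-1$ kills $H^1(G/H,T)$, and (C3)
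holds. Now apply Theorem 3.4.
\end{proof}

For an abelian variety $A$ over $F$ we take $T=T_l(A)$ and $B=A(F)$, which
is finitely generated by the Mordell--Weil theorem. Let $S_l$ consist of the
primes above $l$ and the primes of bad reduction. The Kummer sequence embeds
$M$ in $H^1(G,T)$. For $v\notin S_l$ the kernel of reduction in $A(F_v)$ is
$l$-divisible, so (C1) holds. By Weil's theorem the eigenvalues of Frobenius
at $v\notin S_l$ have absolute value $(\#\kappa_v)^{1/2}$, which gives (C2).
Serre proved that $H^1(G/H,T)$ is finite [Se, Corollary of Theorem 2], which
gives (C3). Finally, by Faltings [Fa, S\"atze 3 and 4], $V$ is semisimple
and $\End_G(V)=\End_F(A)\otimes\Q_l$.

\begin{stmt}{Theorem 4.2}
Assume that $\End_F(A)=\Z$. Let $\Lambda$ be a subgroup of $A(F)$ and let
$P\in A(F)$. Then $P\in\Lambda$ if and only if $r_v(P)\in r_v(\Lambda)$ for
almost all $v$.
\end{stmt}

\begin{proof}
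Each $V_l$ is semisimple and has only scalar endomorphisms. It is therefore
irreducible, and Theorem 3.4 applies.
\end{proof}

Irreducibility entered our argument only through (3.3), and this allows a
larger class of varieties. Fix an embedding $F\subset\C$.

\begin{stmt}{Theorem 4.3}
Assume that there is a homomorphism $\theta\colon H_1(A(\C),\Z)\to\Z$ such
that $\theta\circ\alpha\neq0$ for all nonzero $\alpha\in\End_F(A)$. Then the
conclusion of Theorem 4.2 holds for $A$.
\end{stmt}

\begin{proof}
It suffices to find, for given $l$ and $\chi$, a form $\lambda$ satisfying
(3.2) and (3.3). The rest of the proofs of Theorems 3.1 and 3.4 is then
unchanged. Put $D_l=\End_F(A)\otimes\Q_l$ and identify $T$ with
$H_1(A(\C),\Z)\otimes\Z_l$. By flatness, $\alpha\mapsto\theta\circ\alpha$ is
an injection $D_l\to\Hom(V,\Q_l)$. Take $\lambda_0$ satisfying (3.2). Then
$\lambda=\lambda_0+sm\theta$ satisfies (3.2) for every $s\in\Z$. Some
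maximal minor of the linear map $\alpha\mapsto\lambda\circ\alpha$ is a
polynomial in $s$ whose coefficient in degree $\dim D_l$ is nonzero. So we
can choose $s$ for which this map is injective on $D_l$. By Faltings'
theorem, every subrepresentation of $V$ is the image of a projector
$\alpha\in D_l$. If it lies in $\ker\lambda$, then $\lambda\circ\alpha=0$,
and so $\alpha=0$. This proves (3.3).
\end{proof}

To check the hypothesis, one may choose $\theta$ in $H^1(A(\C),\Q)$ and
clear denominators. If $A$ is simple over $F$, which includes the case of
[Jo], any $\theta\neq0$ will do. If $\End_F(A)$ is commutative, as in [We],
then $\End_F(A)\otimes\Q$ is a product of fields, and we take $\theta$ with
a nonzero component for each of them. In [BK, Theorem A], $A$ is isogenous
over a finite extension of $F$ to $\prod A_i^{n_i}$. Here the $A_i$ are
simple and pairwise nonisogenous, and $n_i$ is at most the dimension of
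$H^1(A_i(\C),\Q)$ over the division algebra $\End(A_i)\otimes\Q$. In that
case we take $\theta$ whose $n_i$ components in $H^1(A_i(\C),\Q)$ are
linearly independent over this algebra, for each $i$.

\end{document}
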